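\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newcommand{\KM}{\mathrm{KM}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Conformal procedures that guarantee coverage\\ under unknown right censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With $n$ uncensored calibration points, split conformal prediction has coverage between $1-\alpha$ and $1-\alpha+1/(n+1)$. For survival times, comparable guarantees have required that every censoring time be observed or that the censoring law be known. We remove both requirements. Suppose that censoring is independent within given strata and has an unknown law in each. We show that a small change to the Kaplan--Meier weights gives coverage at least $1-\alpha$ for every sample size, score function and distribution. Under positivity, and for continuous scores, the excess coverage has an explicit $O(1/n)$ bound, which equals $1/(n+1)$ in the absence of censoring. The same quantity bounds the coverage error of the unmodified Kaplan--Meier procedure. We also obtain finite sample guarantees for prediction sets built by stopping time rules, and finite sample false discovery rate control for the selection of long-term survivors. The proofs apply optional stopping to supermartingales of the risk set.
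\end{abstract}

\setlength\parindent{0pt}
\setlength{\parskip}{0.7\baselineskip}

\section{Introduction}

Survival times are now often predicted by flexible models whose errors are hard to analyze. Conformal prediction \citep{Vovk05} attaches a coverage guarantee to such a model, and the guarantee holds in finite samples whether or not the model is correct. In most survival studies, however, the calibration data are right censored by a mechanism that must itself be estimated, and the usual argument breaks down. This paper restores the finite sample guarantee. We start with what is known.

Let $Z_i=(X_i,T_i)$, $i=0,1,\ldots,n$, be independent and identically distributed (i.i.d.) pairs of covariates and survival times. Subject $0$ is the one to be predicted. Subjects $1,\ldots,n$ form the calibration sample. They have censoring times $C_i$, and we observe
\[
X_i,\qquad \widetilde T_i=T_i\wedge C_i,\qquad \delta_i=\ind\{T_i\le C_i\}.
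\]
Let $s$ be a real score function, fixed or fitted on independent data, and put $R_i=s(Z_i)$. A threshold $\hat q$ gives the prediction set $\{t:s(X_0,t)\le\hat q\}$, whose coverage is $P(R_0\le\hat q)$. For instance, $s(x,t)=L(x)-t$ calibrates a fitted lower bound $L$. Without censoring, the $\lceil(1-\alpha)(n+1)\rceil$th smallest calibration score has coverage at least $1-\alpha$. If the scores have no ties, its coverage is at most $1-\alpha+1/(n+1)$ \citep{Lei18}.

\citet{CLR23} brought conformal prediction to censored data. They showed that conditional independence of $T$ and $C$ given a continuous $X$ is too weak an assumption: a lower bound that is valid throughout that model must also be valid for $T\wedge C$. They obtained sharper finite sample bounds when $C$ is independent of $(X,T)$, or when its conditional law is known. Their method and its refinement by \citet{Gui24} need $C_i$ to be observed for every subject. Under ordinary right censoring, $C_i$ is hidden whenever the event comes first.

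Ordinary right censoring has since been treated by \citet{Davidov25}, \citet{Farina25}, \citet{Qin25} and \citet{SV25a,SV25b}, among others. These methods weight, resample or impute with an estimated censoring law. Their guarantees are asymptotic, or carry a term for the estimation error. For weighted conformal prediction \citep{Tib19}, the standard term is the $L^1$ error of the weights \citep{LC21}, which is of order $n^{-1/2}$ even for Kaplan--Meier weights. Concentration inequalities \citep{BLM99,Goldberg19} lead to a margin of at least that order. The finite sample method of \citet{HM24} makes no assumption on the censoring, and so cannot correct for it. The closest result with a faster rate is that of \citet{BB24}, who treat a shift in the proportions of finitely many fixed groups, without censoring. To our knowledge, it has remained open whether the two-sided guarantee of split conformal prediction can be recovered under right censoring with an unknown law, even when $C$ is independent of $(X,T)$.

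Our starting point comes from multiple testing. If $V(t)$ counts how many of $m_0$ independent uniform variables lie in $[0,t]$, then
\begin{equation}\label{mlj}
\frac{1-t}{m_0-V(t)+1}
\end{equation}
is a supermartingale in $t$. \citet{MLJ19} proved this, and used optional stopping in an enlarged filtration to show that an estimated null proportion with a data-driven tuning parameter costs nothing in false discovery rate (FDR) control. In survival terms, (\ref{mlj}) is a survival probability divided by one plus the size of the risk set. We use a product-limit version of it twice: for the event times, to prove coverage, and for the censoring times, to bound the excess coverage.

The main difficulty is that a conformal threshold depends on the whole follow-up period, so it is not chosen by a stopping time rule. We overcome this by changing the weights at a few censoring times. The change lets us compare the sample with an auxiliary cohort in which the supermartingale property persists after the entire future is revealed, as long as the subjects' indices stay hidden. The resulting procedure answers the above question affirmatively.

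Section~\ref{s2} defines the procedures and states the results. Section~\ref{s3} gives examples, including one which shows that our error bound has the right order. Section~\ref{s4} discusses the limits of the results, and Appendix~\ref{app} contains the proofs.

\section{Product-limit conformal procedures}\label{s2}

Unless stated otherwise, we work under the \emph{stratified independence model}. The pairs $(Z_i,C_i)$ are i.i.d., a known function $k(x)\in\{1,\ldots,K\}$ defines strata, and $C$ is independent of $Z$ given $k(X)$. The law of $Z$ and the functions
\[
G_k(t)=P\{C\ge t\mid k(X)=k\}
\]
are unknown and may have atoms. The case $K=1$ is the classical random censorship model. The level $\alpha\in(0,1)$ is fixed.

Because the score is arbitrary, two reductions widen the model. First, $T$ may be replaced by $T\wedge c_0$ for a horizon $c_0$, so that reaching the horizon counts as an event. A lower bound for $T\wedge c_0$ is also one for $T$. Second, $T$ and $C$ may be replaced by $\psi(X,T)$ and $\psi(X,C)$, where $\psi(x,\cdot)$ is known and strictly increasing. The model thus covers conditionally independent censoring with $P(C\ge t\mid X=x)=G_{k(x)}\{\psi(x,t)\}$. In other words, a fitted censoring model need only be correct up to an unknown monotone distortion in each stratum.

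\subsection{Coverage}\label{s21}

Within each stratum, let the calibration subjects leave in increasing order of $\widetilde T_i$. At tied times, events precede censorings, and the remaining ties are broken at random. For a censored subject $j$, let $Y_j$ be the number of subjects left in its stratum just before it leaves, counting $j$ itself. We call $j$ a \emph{leader} if it has the smallest index among these $Y_j$ subjects. Write $j\prec i$ if $j$ is censored, belongs to the stratum of $i$, and leaves before $i$.

The Kaplan--Meier weights and our modification are
\begin{equation}\label{weights}
w_i^{\KM}=\frac{\delta_i}{n}\prod_{j\prec i}\frac{Y_j}{Y_j-1},
\qquad
w_i=\frac{\delta_i}{n+1}\prod_{\substack{j\prec i\\ j\text{ not a leader}}}\frac{Y_j+1}{Y_j}.
\end{equation}
In the redistribution scheme of \citet{Efron67}, each censored subject passes its mass to those still at risk. Our weights add one subject to each risk set, and they do not pass on the mass of a leader. We have $w_i\le w_i^{\KM}$ and $\sum_iw_i^{\KM}\le1$. Define
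\begin{equation}\label{qhat}
\hat q=\inf\Big\{q:\sum_{i=1}^n w_i\ind\{R_i\le q\}\ge1-\alpha\Big\},
\end{equation}
with $\inf\emptyset=\infty$, and define $\hat q^{\KM}$ in the same way from $w^{\KM}$. Only the scores of uncensored subjects enter (\ref{qhat}). If nobody is censored, $\hat q$ is the split conformal threshold.

The following theorem is our main result.

\begin{thm}\label{t1}
Under the stratified independence model, the following hold for every $n$ and every score function.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P(R_0\le\hat q)\ge1-\alpha$.
\item Suppose that $G_k(T)\ge g_k>0$ almost surely on stratum $k$, for each $k$, and put
\[
\Delta_n=\frac{1}{n+1}\bigg\{1+3\sum_{k=1}^K\Big(\frac1{g_k}-1\Big)\bigg\}.
\]
Then $E\sum_i|w_i^{\KM}-w_i|\le\Delta_n$ and $P(R_0\le\hat q^{\KM})\ge1-\alpha-\Delta_n$.
\item If, in addition, the law of the score has no atoms, then
\[
P(R_0\le\hat q^{\KM})\le P(R_0\le\hat q)\le1-\alpha+\Delta_n.
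\]
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app}. Lemma~\ref{l1} derives a bound on the miscoverage from a supermartingale of the form (\ref{mlj}). Lemmas~\ref{l2} and~\ref{l3} show that this bound applies to an auxiliary cohort whose Kaplan--Meier weights dominate $w$. Lemma~\ref{l4} uses a second supermartingale to bound the mass that $w$ leaves unassigned.

Part (a) needs no positivity condition. The constants $g_k$ appear only in the analysis, and with a horizon $c_0$ one can take $g_k=G_k(c_0)$. Without censoring, $\Delta_n=1/(n+1)$ and we recover the classical bounds. Parts (b) and (c) also show that the usual plug-in procedure has coverage error $O(1/n)$, although its estimate of the censoring law has error of order $n^{-1/2}$.

\subsection{Stopping time rules}\label{s22}

When a prediction set is built forward in time, leaders need no special treatment, and the censoring times need not be identically distributed. Take $K=1$, let $Y(t)=\#\{i\ge1:\widetilde T_i\ge t\}$, and put
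\[
\widetilde S(t)=\prod_{i:\,\delta_i=1,\ T_i<t}\frac{Y(T_i)}{Y(T_i)+1},
\qquad
v(t)=\frac{\widetilde S(t)}{Y(t)+1}.
\]
The product $\widetilde S$ appears in the predictive distributions of \citet{BH88} and \citet{CY04}.

A \emph{dynamic rule} specifies, measurably, a set $B_t$ of covariate values for each $t$. Its prediction set at $x$ is $\{t:x\notin B_t\}$. The set $B_t$ may depend on the censoring times observed before $t$, and on the pairs $Z_i$ whose events were observed before $t$. It must be empty unless
\begin{equation}\label{budget}
v(t)+\sum_{i:\,\delta_i=1,\ T_i<t}v(T_i)\ind\{X_i\in B_{T_i}\}\le\alpha.
\end{equation}

\begin{thm}\label{t2}
Suppose that $T$ has no atoms, and that $(C_1,\ldots,C_n)$ has an arbitrary joint law and is independent of $(Z_0,\ldots,Z_n)$. Then every dynamic rule satisfies $P(X_0\notin B_{T_0})\ge1-\alpha$.
\end{thm}

For example, take $B_t=\{x:L(x)>t\}$ until the first time $\hat c$ at which (\ref{budget}) fails, and $B_t=\emptyset$ from then on. Then $L(X_0)\wedge\hat c$ is a valid lower bound for any fitted $L$. The choice $L\equiv\infty$ gives the first time at which $\widetilde S(t)Y(t)/\{Y(t)+1\}$ falls below $1-\alpha$. A dynamic rule may also refit $L$ on the events as they are revealed, in the spirit of the sequentially chosen tolerance regions of \citet{Fraser51}.

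\subsection{Selection with FDR control}\label{s23}

We return to the stratified independence model. Let $Z_1',\ldots,Z_m'$ be further independent copies of $Z$, of which only the covariates are seen. We wish to select subjects who survive to a time $t_0$, so selecting $j$ is a false discovery if $T_j'<t_0$. \citet{JC23a} control the FDR for this task with uncensored calibration data, and \citet{SV25b} do so asymptotically under right censoring.

Let $\mu$ be a fixed real function, with large values predicting survival. Define
\[
N(u)=\#\{j:\mu(X_j')\ge u\},\qquad
\widehat V(u)=\sum_{i=1}^nw_i\ind\{T_i<t_0,\ \mu(X_i)\ge u\},
\]
and let $D=1-\sum_iw_i$ be the unassigned mass. For $d\ge0$, put
\[
r(d)=\max\big\{N(u):u\in\mathbb R,\ m\{\widehat V(u)+d\}\le\alpha N(u)\big\},
\]
with $\max\emptyset=0$. This is a step-up rule of the type of \citet{BH95}. If $r(D)>0$, we select the $r(D)$ subjects with the largest values of $\mu$ with probability $r(D)/r(0)$. In all other cases we select nobody. The randomization is a form of the pruning of \citet{JC23b}.

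\begin{thm}\label{t3}
Under the stratified independence model, this procedure has FDR at most $\alpha$ for all $n$ and $m$.
\end{thm}

The counts $r(D)$ and $r(0)$ differ only through $D$. Under the condition of Theorem~\ref{t1}(b), $ED\le\Delta_n$ by Lemma~\ref{l4}.

\section{Examples}\label{s3}

\subsection{Computing the weights}

Let $K=1$ and $n=5$. Suppose that the subjects leave in the order $3,1,2,5,4$, and that subjects $3$ and $2$ are censored. Subject $3$ is not a leader, and contributes the factor $6/5$. Subject $2$ leaves from the risk set $\{2,4,5\}$, so it is a leader and contributes no factor. Hence $w_1=w_4=w_5=1/5$, whereas the Kaplan--Meier weights are $1/4$, $3/8$ and $3/8$.

The difference disappears quickly as $n$ grows. If $K=1$, $n=999$ and $G_1(c_0)=1/2$, then $\Delta_n=0.004$. At $\alpha=0.1$, the coverage of $\hat q$ for $T\wedge c_0$ then lies in $[0.900,0.904]$ for every continuous score.

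\subsection{Order of the error bound}

Let $K=1$ and $0<T<\infty$, let the score be continuous, and let $C=\infty$ with probability $g$ and $C=0$ otherwise. The number $n'$ of observed events is $\mathrm{BIN}(n,g)$. Let $g\to0$ and $ng\to\infty$, so that $\Delta_n\sim3/(ng)$.

If $\alpha<1/n$ and $n'\ge1$, then $\hat q^{\KM}$ is the largest observed score. Therefore
\[
P(R_0>\hat q^{\KM})=E\bigg[\frac{\ind\{n'\ge1\}}{n'+1}\bigg]
=\frac{1-(1-g)^{n+1}}{(n+1)g}-(1-g)^n\sim\frac1{ng}.
\]
The plug-in procedure thus undercovers by about $\Delta_n/3$.

For our weights, $w_i\le1/(n'+1)$. Given $n'$, the miscoverage of $\hat q$ is therefore at most $\lfloor\alpha(n'+1)\rfloor/(n'+1)$, which is at most $\alpha\ind\{n'+1\ge1/\alpha\}$. If $\alpha=c/(ng)$ with $0<c<1$, the miscoverage is $o(\alpha)$, and the excess coverage is asymptotic to $c\Delta_n/3$. So for one stratum, neither coverage bound can be improved, uniformly in $\alpha$, by more than a factor of $3$.

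\section{Discussion and conclusions}\label{s4}

\subsection{Identifiability}

By the impossibility result of \citet{CLR23}, some restriction on the censoring is necessary. Theorem~\ref{t1} is still informative when ours fails. From a censored subject, the procedure uses only the stratum and the censoring time. Suppose that the data it uses have the same distribution as under some stratified independence model in which $Z$ has law $Q$; this is the familiar non-identifiability of \citet{Tsiatis75}. Then Theorem~\ref{t1} holds for a new subject drawn from $Q$. Since $Z_0$ is independent of $\hat q$, the true coverage is at least
\[
1-\alpha-\sup_q|P(R_0\le q)-Q(s\le q)|.
\]
The loss is a population bias, with no term for sampling error. Unlike several of the asymptotic methods cited above, our procedure is not doubly robust: a correct model for $T$ does not remove this bias.

\subsection{Dependence on the indices}

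The leaders depend on how the subjects are numbered. The numbering must be unrelated to the data, so a file sorted by follow-up time should first be shuffled. It is natural to ask whether the product in (\ref{weights}) can include the leaders. Those weights lie between $w$ and $w^{\KM}$, so their coverage is within $\Delta_n$ of $1-\alpha$ under the conditions of Theorem~\ref{t1}(c). We have not determined whether their coverage is always at least $1-\alpha$.

\subsection{Conclusions}

Under independent right censoring, finite sample conformal prediction needs neither the hidden censoring times nor their law. The weights (\ref{weights}) are as easy to compute as the Kaplan--Meier weights, require no further sample splitting, and differ from them by $O(1/n)$ in expected total mass under positivity. As with the null proportion in multiple testing, the nuisance quantity can be estimated from the same data without losing the guarantee.

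\appendix

\section{Proofs}\label{app}

\subsection{Lemmas for Theorem 1}

The proof uses four lemmas. The first is the optional stopping argument.

\begin{lem}\label{l1}
Let $J\in\{1,\ldots,n+1\}$ be a stopping time for a filtration $\{\mathcal H_l\}_{l\ge0}$. On $\{J\ge l\}$, let $y_l\in\{0,1,\ldots\}$ and $\phi_l\in\{0,1\}$ be $\mathcal H_{l-1}$-measurable, and suppose that $P(J=l\mid\mathcal H_{l-1})=1/(y_l+1)$. Put
\[
S_l=\prod_{j\le l}\frac{y_j}{y_j+1},\qquad A_l=\sum_{j\le l}(S_{j-1}-S_j)\phi_j.
\]
If $a\in[0,1]$ is $\mathcal H_0$-measurable and $A_J\le a$ almost surely, then $E[\phi_J\mid\mathcal H_0]\le a$.
\end{lem}

\begin{proof}
Let $M_l=1/S_l$ on $\{J>l\}$, where $S_l\ge2^{-l}$ almost surely, and let $M_l=0$ otherwise. Define the bounded process
\[
\Phi_l=\phi_J\ind\{J\le l\}+M_l(a-A_{l\wedge J}).
\]
It is constant from time $J$ on. On $\{J\ge l,\ y_l\ge1\}$, since $A_l-A_{l-1}=S_{l-1}\phi_l/(y_l+1)$,
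\[
E[\Phi_l\mid\mathcal H_{l-1}]
=\frac{\phi_l}{y_l+1}+\frac{y_l}{y_l+1}\cdot\frac{a-A_l}{S_l}
=\frac{a-A_{l-1}}{S_{l-1}}=\Phi_{l-1}.
\]
On $\{J\ge l,\ y_l=0\}$ we have $J=l$, and so $\Phi_l=\phi_l=(A_J-A_{l-1})/S_{l-1}\le\Phi_{l-1}$. Thus $\Phi$ is a supermartingale. Optional stopping gives $E[\phi_J\mid\mathcal H_0]=E[\Phi_J\mid\mathcal H_0]\le\Phi_0=a$.
\end{proof}

In our applications, $J$ marks the event of subject $0$. Without censoring, the process $M$ at time $t$ equals $(n+1)\ind\{T_0>t\}/(1+\#\{i\ge1:T_i>t\})$. Averaging it over $T_0$ gives a constant multiple of (\ref{mlj}) on the probability scale.

\emph{A change of clock.} Let $U_1,\ldots,U_n$ be independent uniform variables that break ties among censorings, with larger values leaving first. For subject $i$ in stratum $k$, put
\[
\tau_i=-\log G_k(T_i)\in[0,\infty],\qquad
\xi_i=-\log\big[G_k(C_i+)+U_i\{G_k(C_i)-G_k(C_i+)\}\big],
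\]
where $G_k(t+)=P\{C>t\mid k(X)=k\}$, and $\xi_i$ is defined for $i\ge1$ only. The $\xi_i$ are i.i.d.\ standard exponential and independent of $(Z_0,\ldots,Z_n)$. Within a stratum, almost surely, $T_i\le C_j$ if and only if $\tau_i<\xi_j$, and the $\xi_j$ are ordered as the censoring times are. The weights depend only on these comparisons. We may therefore use $\tau_i$ as the event times and $\xi_i$ as the censoring times. We also append an independent uniform label to each $Z_i$. This makes the values $Z_i$ distinct and orders tied events.

\emph{The auxiliary cohort.} Start with all subjects $0,\ldots,n$ present, and run each stratum separately. The \emph{head} of a stratum is the present subject with the smallest index. Subjects depart in steps of two kinds.
\begin{itemize}[label={--}]
\item An \emph{event}: subject $i$ departs at time $\tau_i$ if it is still present.
\item A \emph{removal}: subject $i$ departs at time $\xi_i$ if it is present and is not the head.
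\end{itemize}
A head therefore ignores its censoring time, and remains the head until its event. In particular, subject $0$ is never removed. Protecting the lowest index while preserving exchangeability is an idea from the lookdown construction of \citet{DK99}. The cohort is not observable, and is used only in the proofs.

At any step, let $y+1$ be the number present in the stratum just before it. The \emph{position} of the step is the number of those subjects whose index is smaller than that of the departing subject. Let $\mathcal S$ be the $\sigma$-algebra generated by the unordered set $\{Z_0,\ldots,Z_n\}$ and by the kind, time and departing value of every step. It does not record indices. Let $n_k^*$ be the initial size of stratum $k$ in the cohort, and let $k_0=k(X_0)$.

\begin{lem}\label{l2}
Given $\mathcal S$, the stratum $k_0$ and the positions of all steps are independent, and $P(k_0=k\mid\mathcal S)=n_k^*/(n+1)$. The position is uniform on $\{0,\ldots,y\}$ at an event, and uniform on $\{1,\ldots,y\}$ at a removal.
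\end{lem}

\begin{proof}
Condition on the unordered set of values. The indices are then assigned to the values by a uniform permutation. So $k_0$ has the stated law. The orders by index within the strata are uniform, and are independent of each other and of the sets of indices given to the strata. As the $\xi_i$ are i.i.d., the sequences of steps and positions in different strata are independent of each other and of $k_0$. It suffices to treat one stratum.

We prove the following by induction. Given the past steps and their positions, the present values are in uniformly random order by index. Moreover, the residual censoring times at positions $1,\ldots,y$ are i.i.d.\ standard exponential, independently of that order. This holds at the start. Suppose it holds now, and let $z$ be the present value whose event is due first.

If one of the $y$ censoring times precedes that event, the next step is a removal. Its position is uniform on $\{1,\ldots,y\}$ and is independent of its time. Given both, the departing value is uniform among the $y+1$ present values, and the others are in uniform order.

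Otherwise the next step is the event of $z$. Whether this case occurs does not depend on the order. So the position of $z$ is uniform on $\{0,\ldots,y\}$, and given that position the other values are in uniform order.

In both cases, the residual censoring times of the remaining non-heads are again i.i.d.\ exponential, by lack of memory. This completes the induction. It also shows that the conditional law of the kind, time and value of the next step does not involve the earlier positions. The joint law is therefore the law of the steps multiplied by the stated uniform laws for the positions.
\end{proof}

\emph{The ignored censoring times.} Let $\mathcal G$ be generated by $Z_0,\ldots,Z_n$ and by the times and indices of the removals. It determines $\mathcal S$, $k_0$ and all positions. Suppose that subject $i\ge1$ becomes a head at time $u_i$. The only constraint that $\mathcal G$ places on $\xi_i$ is $\xi_i>u_i$. So, given $\mathcal G$, the variables $\xi_i-u_i$ of these heads are i.i.d.\ standard exponential. Within a stratum, the intervals $(u_i,\tau_i)$ are disjoint.

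Define a point process $\Pi_k$ on $(0,\infty)$ as follows. On each such interval of stratum $k$, put no point before $\xi_i$. If $\xi_i<\tau_i$, put a point at $\xi_i$, followed by a fresh unit rate Poisson process up to $\tau_i$. Use fresh unit rate Poisson points outside these intervals. Given $\mathcal G$, the $\Pi_k$ are independent unit rate Poisson processes, so they are independent of $\mathcal G$. They contain every censoring time ignored by a head.

Let $\mathcal S^+$ be generated by $\mathcal S$, the positions of the removals, and $\Pi_1,\ldots,\Pi_K$. The conclusions of Lemma~\ref{l2} about $k_0$ and the positions of the events remain true given $\mathcal S^+$.

Define
\[
W_k^*(t)=\prod_{\text{removals in stratum $k$ up to time $t$}}\Big(1+\frac1y\Big).
\]
Let $\pi$ be the measure that gives mass $W_k^*(\tau_i)/(n+1)$ to $Z_i$ whenever subject $i$ departs from stratum $k$ by an event. It is $\mathcal S$-measurable. We also regard $w$ and $w^{\KM}$ as measures, with masses $w_i$ and $w_i^{\KM}$ at $Z_i$. Recall that $D=1-\sum_iw_i$.

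\begin{lem}\label{l3}
The measure $\pi$ has total mass one, and for every set $B$,
\begin{equation}\label{sandwich}
w(B)\le\pi(B)\le w(B)+D.
\end{equation}
For every $\mathcal S^+$-measurable random set $B$,
\begin{equation}\label{master}
P(Z_0\in B\mid\mathcal S^+)\le\pi(B).
\end{equation}
\end{lem}

\begin{proof}
Consider the product of $W_k^*$ and the number present in stratum $k$. It starts at $n_k^*$ and ends at $0$. A removal leaves it unchanged. An event lowers it by $W_k^*$, that is, multiplies it by $y/(y+1)$. Hence $\pi$ gives mass $n_k^*/(n+1)$ to stratum $k$, and has total mass one.

Every calibration subject still at risk in the observed sample is present in the cohort. Any other present subject is either subject $0$ or has ignored its censoring time, and so is the head. Thus each stratum of the cohort consists of the observed risk set and at most one more subject, who is then the head. In particular, every observed event is an event of the cohort.

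If a censored subject $j$ is not a leader, it is not the head either. It is therefore removed, with $y\in\{Y_j-1,Y_j\}$, and $1+1/y\ge1+1/Y_j$. All other factors of $W_k^*$ exceed one. Hence $\pi-w$ is a nonnegative measure. Its total mass is $D$, which proves (\ref{sandwich}).

For (\ref{master}), let $z_1,z_2,\ldots$ be the values at the successive events of stratum $k_0$, and let $y_1,y_2,\ldots$ be the corresponding values of $y$. Let $\mathcal H_l$ be generated by $\mathcal S^+$, $k_0$ and the positions of the first $l$ of these events. Let $J$ be the number of the first event with position $0$, so that $Z_0=z_J$. By Lemma~\ref{l2}, $P(J=l\mid\mathcal H_{l-1})=1/(y_l+1)$ on $\{J\ge l\}$.

By the first paragraph, $W_{k_0}^*\cdot(y_l+1)=n_{k_0}^*S_{l-1}$ at the $l$th event. Therefore
\[
S_{l-1}-S_l=\frac{n+1}{n_{k_0}^*}\,\pi(\{z_l\}).
\]
Apply Lemma~\ref{l1} with $\phi_l=\ind\{z_l\in B\}$ and
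\[
a=\frac{n+1}{n_{k_0}^*}\,\pi\big(B\cap\{k(x)=k_0\}\big).
\]
This gives $P(Z_0\in B\mid\mathcal S^+,k_0)\le a$. Averaging over $k_0$ yields (\ref{master}).
\end{proof}

\begin{lem}\label{l4}
Under the condition of Theorem~\ref{t1}\textup{(b)}, there is an $\mathcal S^+$-measurable variable $D^*$ with $D\le D^*$ and $ED^*\le\Delta_n$.
\end{lem}

\begin{proof}
All steps of stratum $k$ occur by time $h_k=\log(1/g_k)$. Let $W_k(t)$ be the product of $1+1/Y_j$ over the non-leaders of stratum $k$ censored up to time $t$. The proof of Lemma~\ref{l3} shows that $W_k\le W_k^*$.

Let $n_k$ be the number of calibration subjects in stratum $k$. Consider the product of $W_k$ and one plus the size of the observed risk set. It starts at $n_k+1$ and ends at $W_k(h_k)$. It is unchanged when a non-leader is censored, and it falls by $W_k$ at an event or when a leader is censored. Summing over the strata gives
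\[
(n+1)D=1+\sum_{k=1}^K\Big\{W_k(h_k)-1+\sum_{\text{leaders $j$ in stratum $k$}}W_k(\xi_j-)\Big\}.
\]
When a leader $j$ is censored, there are two possibilities. Either $j$ is the head, and then $\xi_j\in\Pi_k$. Or the head is the one extra subject, and then $j$ is removed from position $1$. Hence $D\le D^*$, where
\[
(n+1)D^*=1+\sum_{k=1}^K\Big\{W_k^*(h_k)-1+\sum_{t\in\mathcal T_k}W_k^*(t-)+\sum_{t\in\Pi_k,\ t\le h_k}W_k^*(t-)\Big\}
\]
and $\mathcal T_k$ is the set of times of removals from position $1$ in stratum $k$. This variable is $\mathcal S^+$-measurable.

Condition on $Z_0,\ldots,Z_n$. While $y\ge1$ non-heads are present, removals occur at rate $y$, and each increases $W_k^*$ by $W_k^*/y$. At other times $W_k^*$ is constant. So the drift of $W_k^*$ is at most $W_k^*$, and $e^{-t}W_k^*(t)$ is a bounded supermartingale. Between events it is a multiple of $e^{-t}/(y+1)$, which is (\ref{mlj}) on the exponential clock. It follows that $EW_k^*(t)\le e^t$.

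The first term in braces, $W_k^*(h_k)-1$, thus has mean at most $1/g_k-1$. By Lemma~\ref{l2}, the sum over $\mathcal T_k$ has conditional mean, given $\mathcal S$,
\[
\sum_{\text{removals}}\frac{W_k^*(t-)}{y}=W_k^*(h_k)-1,
\]
so it obeys the same bound. Since $\Pi_k$ is independent of $W_k^*$, the last sum has mean at most $\int_0^{h_k}e^t\,dt=1/g_k-1$. Adding the three bounds gives $ED^*\le\Delta_n$.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
For any probability measure $\pi$ and any $b\ge0$,
\begin{equation}\label{quantile}
\pi\big\{z:\pi(s<s(z))\ge1-b\big\}\le b,
\qquad
\pi\big\{z:\pi(s\le s(z))\le b\big\}\le b.
\end{equation}
Also, by (\ref{qhat}), $R_0>\hat q$ if and only if $w(s<R_0)\ge1-\alpha$. The same holds for $\hat q^{\KM}$ and $w^{\KM}$.

(a) If $R_0>\hat q$, then (\ref{sandwich}) shows that $Z_0$ belongs to
\[
B=\{z:\pi(s<s(z))\ge1-\alpha\}.
\]
This set is $\mathcal S^+$-measurable, and $\pi(B)\le\alpha$ by (\ref{quantile}). Now (\ref{master}) gives $P(R_0>\hat q)\le\alpha$.

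(b) The measure $w^{\KM}-w$ is nonnegative and has total mass at most $D$. With Lemma~\ref{l4}, this proves the first claim. If $R_0>\hat q^{\KM}$, then
\[
\pi(s<R_0)\ge w(s<R_0)\ge w^{\KM}(s<R_0)-D\ge1-\alpha-D^*.
\]
Since $D^*$ is $\mathcal S^+$-measurable, (\ref{master}) and (\ref{quantile}) give
\[
P(R_0>\hat q^{\KM})\le\alpha+ED^*\le\alpha+\Delta_n.
\]

(c) The first inequality holds because $w\le w^{\KM}$ implies $\hat q^{\KM}\le\hat q$. Almost surely no calibration score equals $R_0$. So if $R_0\le\hat q$, then by (\ref{sandwich}),
\[
\pi(s\le R_0)\le w(s\le R_0)+D=w(s<R_0)+D\le1-\alpha+D^*.
\]
By (\ref{master}) and (\ref{quantile}), this has probability at most $1-\alpha+ED^*\le1-\alpha+\Delta_n$.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
We work on the original time scale. Condition on $C_1,\ldots,C_n$ and on the unordered set $\{Z_0,\ldots,Z_n\}$. Reveal the owners of the values in increasing order of time. The owner of the next value is always uniform among the indices not yet revealed.

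Let $z_l=(x_l,t_l)$ be the $l$th value whose owner is either subject $0$ or an uncensored calibration subject, and define $J$ by $z_J=Z_0$. Let $\mathcal H_{l-1}$ be the information available when we learn that the next value is $z_l$, but before we learn its owner. On $\{J\ge l\}$, that owner is uniform among subject $0$ and the unrevealed subjects $i\ge1$ with $C_i\ge t_l$. The number of the latter is $y_l=Y(t_l)$. Hence $P(J=l\mid\mathcal H_{l-1})=1/(y_l+1)$.

For $l\le J$, we have $S_{l-1}=\widetilde S(t_l)$ and $S_{l-1}-S_l=v(t_l)$. The indicator $\phi_l=\ind\{x_l\in B_{t_l}\}$ is $\mathcal H_{l-1}$-measurable, because $B_{t_l}$ uses only data observed before $t_l$. Applying (\ref{budget}) at the last $l\le J$ with $\phi_l=1$, if there is one, shows that $A_J\le\alpha$. Lemma~\ref{l1} gives $P(X_0\in B_{T_0})=E\phi_J\le\alpha$.
\end{proof}

\subsection{Proof of Theorem 3}

\begin{proof}
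Put $B(u)=\{(x,t):t<t_0,\ \mu(x)\ge u\}$, so that $\widehat V(u)=w\{B(u)\}$. When $r(D)>0$, let $\hat u$ attain the maximum defining $r(D)$. Let $F_j$ be the event that $r(D)>0$ and $Z_j'\in B(\hat u)$. Averaging over the randomization, the FDR equals $\sum_jE[\ind_{F_j}/r(0)]$, with $0/0=0$.

Fix $j$, condition on the other new subjects, and let $Z_j'$ play the role of $Z_0$ in Lemma~\ref{l3}. Define
\[
N_j(u)=1+\#\{l\ne j:\mu(X_l')\ge u\},\qquad
\mathcal U=\big\{u:m\,\pi\{B(u)\}\le\alpha N_j(u)\big\}.
\]
The set $\mathcal U$ contains all large $u$. Put $B=\bigcup_{u\in\mathcal U}B(u)$ and $r_j=\max_{u\in\mathcal U}N_j(u)\ge1$. Both are $\mathcal S^+$-measurable. Since the sets $B(u)$ are nested, $\pi(B)\le\alpha r_j/m$.

On $F_j$, we have $N_j(u)=N(u)$ for all $u\le\hat u$. The upper bound in (\ref{sandwich}) then gives $\hat u\in\mathcal U$, so $Z_j'\in B$. As $N_j$ is nonincreasing, $r_j$ is attained at some $u\in\mathcal U$ with $u\le\hat u$. There the lower bound in (\ref{sandwich}) gives $m\widehat V(u)\le\alpha N(u)$, so $r_j\le r(0)$. By (\ref{master}),
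\[
E\bigg[\frac{\ind_{F_j}}{r(0)}\bigg]
\le E\bigg[\frac{\ind\{Z_j'\in B\}}{r_j}\bigg]
\le E\bigg[\frac{\pi(B)}{r_j}\bigg]\le\frac{\alpha}{m}.
\]
Summing over $j$ completes the proof.
\end{proof}

\end{document}
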